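\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Minimal wasted space in large-scale dynamic storage allocation with general lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Items of random size arrive at a linear memory as a Poisson process of rate $n$. Each must be given a contiguous interval at once, and keeps it for a random lifetime of mean $1$. For exponential lifetimes, Coffman and Leighton showed that the least achievable wasted space lies between the orders $\sqrt{n\log\log n}$ and $\sqrt n\log^{3/4}n$. We prove that, up to absolute constant factors and a lower-order term, it equals $\sqrt n\log^{3/4}n\int\sqrt{xh(x)}\,dx$, where $h$ is the density of the absolutely continuous part of the size distribution. In particular, their algorithm has optimal order whenever that part is non-zero. Both bounds are proved for general lifetime distributions, including heavy-tailed ones.
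\end{abstract}

\section{Introduction}
\label{sec-intro}

We study a memory, represented by a half-line, which stores a flow of items of different sizes. An arriving item must be assigned a free interval of its own length. It stays there for a random time, not known in advance, and then leaves. Departures create holes, and the \emph{wasted space} is the total length of the holes to the left of the last item. This is the classical stochastic model of dynamic storage allocation \cite{Knuth,CKS-conj,CL}. Our question is how small an online algorithm can make the average wasted space when the mean number $n$ of stored items is large.

For exponential lifetimes, Coffman and Leighton \cite{CL} established the following.

\emph{Known bounds: Every algorithm wastes $\Omega(\sqrt{n\log\log n})$, and there is an algorithm that wastes $O(\sqrt n\log^{3/4}n)$.}

The first bound is attained when all sizes are equal; see \cite{CKS,Aldous,CL}. The algorithm behind the second divides the memory in advance into slots whose lengths follow the size distribution. It is also shown in \cite{CL} that the second bound is tight for many distributions, the uniform among them. To our knowledge, that statement concerns this particular algorithm, and no better lower bound than the first has been known for arbitrary algorithms. An arbitrary algorithm has no slots to respect. It can split a hole among several items, let holes merge, and pass spare room from an item to its neighbor. We show that none of this improves the order, and we find how the optimum depends on the size distribution.

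\textbf{Main result} (Theorem~\ref{th-main} in Section~\ref{sec-model}): \emph{Let $h$ be the density of the absolutely continuous part of the size distribution. Up to constant factors and a term $o(\sqrt n\log^{3/4}n)$, the minimal wasted space is}
\[
\sqrt n\,\log^{3/4}n\,\int\sqrt{x\,h(x)}\,dx .
\]
\emph{The lower bound holds for every lifetime distribution with bounded hazard rate. The upper bound holds for every lifetime distribution with an a.e.\ continuous density and a finite moment of some order above $1$.}

The draining step in our upper bound draws on the work of Foss and Stolyar \cite{FS} on Join-Idle-Queue routing with general service times, a system that lacks monotonicity. They single out a set of servers which takes every arrival for as long as one of its members is idle. During that time the set evolves as an $M/GI/\infty$ system, and the other servers can only drain. We use a similar comparison with a set that \emph{changes in time}: the slots below a monotone curve in the (time, size) plane, traced along idle slots. This gives the upper bound. For the lower bound we choose the curves where the $M/GI/\infty$ system is most unfavorable, and show that any algorithm must pay for the imbalance along them.

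The slot construction, and the connection between storage allocation and planar matching, are due to Coffman and Leighton \cite{CL}. The exponent $3/4$ enters through the matching theorems of Shor \cite{Shor}, Leighton and Shor \cite{LS}, and Rhee and Talagrand \cite{RT}, which we quote. That only the absolutely continuous part of a distribution matters is familiar from \cite{BHH}.

A separate line of work concerns specific rules. Coffman, Kadota and Shepp \cite{CKS-conj} conjectured that first-fit wastes $o(n)$, and Ernst, Stolyar and Wang \cite{ESW} proved a form of this for discrete sizes. Our lower bound applies to first-fit and best-fit, but we give no upper bound for either. For worst-case inputs see \cite{BCFKKW}, and, when items may be moved, \cite{Jin}.

\textbf{Paper organization.} The model and the theorem are in Section~\ref{sec-model}, and Section~\ref{subsec-disc} explains the formula informally. Section~\ref{sec-poisson} collects facts on Poisson points and monotone curves. Section~\ref{sec-uniform} derives bounds that hold for all algorithms, and Section~\ref{sec-pool} analyzes one pool of slots. These are combined in Section~\ref{sec-proof}. Section~\ref{sec-general} extends the lower bound.

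\textbf{Basic notation.} Throughout,
\[
\psi(n)=\sqrt n\,\log^{3/4}n .
\]
The Lebesgue measure of a set $G$ is $|G|$. For a point process $\Pi$, the number of its points in $\Omega$ is $\Pi(\Omega)$. An event depending on a parameter $r\to\infty$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(r^{-p})$ for every $p$.

\section{Model and main result}
\label{sec-model}

The memory is $[0,\infty)$. Items arrive as a Poisson process of rate $n$. Their sizes are i.i.d.\ with distribution $H$ on $(0,1]$. Their lifetimes are i.i.d., independent of the sizes, with cdf $F$, density $f$ and mean $1$. We write $F^c=1-F$ and $\Phi^c(t)=\int_t^\infty F^c(s)\,ds$.

\begin{definition}[Online algorithm]
An online algorithm assigns to each arriving item a free interval of length equal to its size, which the item keeps until it leaves. The choice may depend on $n$, $H$, $F$, the entire past, and independent randomization. The remaining lifetimes are not known.
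\end{definition}

Whatever the algorithm, the items form an $M/GI/\infty$ system. We take this system to be stationary, and let the algorithm place the items present at time $0$ at that moment. Thus, at any time, the (size, age) pairs form a Poisson process of intensity $nH(dx)F^c(a)\,da$. The (time, size) pairs of the departures form a Poisson process with the same intensity as those of the arrivals.

Let $R(t)$ be the right end of the rightmost item, or $0$ if there is none. The wasted space $W(t)$ is $R(t)$ minus the total size of the items. Define
\[
w^*(n)=\inf\ \limsup_{T\to\infty}\frac1T\int_0^T\E W(t)\,dt ,
\]
with the infimum over all online algorithms. With $h$ the density of the absolutely continuous part of $H$, put
\[
\kappa(H)=\int_0^1\sqrt{x\,h(x)}\,dx .
\]

\begin{thm}
\label{th-main}
There are absolute constants $c,C>0$ such that the following holds for every $H$.

(i) If $f\le\mu F^c$ for a constant $\mu$, then
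\[
\liminf_{n\to\infty}\frac{w^*(n)}{\psi(n)}\ \ge\ \frac{c\,\kappa(H)}{\sqrt\mu}.
\]

(ii) If $f$ is continuous a.e.\ and $F$ has a finite moment of some order greater than $1$, then
\[
\limsup_{n\to\infty}\frac{w^*(n)}{\psi(n)}\ \le\ C\,\kappa(H).
\]
\end{thm}

Exponential, phase-type, lognormal and finite-mean Pareto distributions satisfy both sets of conditions. The constant in (ii) does not depend on $F$. Since $\kappa(H)=0$ exactly when $H$ is singular, we obtain the following

\begin{cor}
Let $F$ satisfy the conditions of (i) and (ii). If $H$ has a non-zero absolutely continuous part, then $w^*(n)=\Theta(\sqrt n\log^{3/4}n)$. Otherwise $w^*(n)=o(\sqrt n\log^{3/4}n)$.
\end{cor}

We do not determine the exact order for singular $H$, nor whether $w^*(n)/\psi(n)$ has a limit in general.

\subsection{Discussion of the formula}
\label{subsec-disc}

This subsection is informal. Look at the sizes in a short interval $J$ around $x$. Such items arrive at rate $r\approx nh(x)|J|$. Memory can be spent on them in two ways. First, the algorithm can keep $I$ holes with lengths in $J$ ready for use, at cost $xI$. Second, it can give items more room than they need. If a typical level of $J$ separates size from room for $K$ items, the cost is $K|J|$.

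While a hole of length $v$ is available, items smaller than $v$ need no room beyond $v$. The $K$ items that already straddle this level then drain, at a rate of about $K$. So over a time $T$, the arrivals below the level outnumber the new holes there by about $KT$, up to the fluctuations of the $M/GI/\infty$ system. The level may rise with time, and along the worst monotone curve these fluctuations are of order $\psi(rT)$. Hence
\[
I\approx\max_T\,[\psi(rT)-KT]\approx\psi(r)^2/K .
\]
Minimizing $xI+K|J|$ over $K$ gives order $\sqrt{xh(x)}\,|J|\,\psi(n)$, and summing over $J$ gives the formula.

For the upper bound, the main issue is that the straddling items are selected by the dynamics. With general lifetimes their ages could make them drain slowly. We exclude this by showing that their \emph{number} stays nearly constant, which forces them to leave at a steady rate. For the lower bound, the main issue is that an item has no well-defined room. We replace this notion by a conservation law, which says that holes can be cut only as fast as they merge.

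\section{Poisson points and monotone curves}
\label{sec-poisson}

A \emph{staircase} in a rectangle is the set of its points $(s,v)$ with $v\ge\theta(s)$, where $\theta$ is non-decreasing. The next lemma is known.

\begin{lem}
\label{lem-match}
There are absolute constants $c_1,C_1>0$ with the following property. Let $\cA$ and $\Pi$ be independent homogeneous Poisson processes in a rectangle, each with $m$ points on average, where $m$ is large enough.

(a) With probability at least $1-\exp(-c_1\log^{3/2}m)$, every staircase $\Omega$ satisfies $|\Pi(\Omega)-\E\Pi(\Omega)|\le C_1\psi(m)$.

(b) $\E\max_\Omega[\cA(\Omega)-\Pi(\Omega)]\ge c_1\psi(m)$, the maximum being over staircases.
\end{lem}

The published statements are for $m$ independent uniform points in the unit square. By \cite{LS}, outside an event of probability $\exp(-\Omega(\log^{3/2}m))$ these points can be matched to a regular grid with all distances $O(\psi(m)/m)$. This gives (a), because the $d$-neighborhood of a monotone curve has area $O(d)$. By \cite{Shor}, if the points receive independent fair signs, a maximum up-right matching leaves $\Omega(\psi(m))$ of them unmatched on average. Hall's theorem turns this into (b). See also \cite{RT}. The Poisson number of points differs from $m$ by $O(\sqrt m)$ on average, and by at most $\psi(m)$ outside an event of probability $\exp(-\Omega(\log^{3/2}m))$, so it affects only the constants.

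We also need to know that no monotone curve can pass close to too many points.

\begin{lem}
\label{lem-band}
Let $\Pi$ be a Poisson process of intensity $\nu$ on $[0,\tau]\times\mathbb R$, and let $\sqrt{\eta/(\nu\tau)}\le d\le\eta$. Then
\[
\E\max_\theta\Pi\{(s,v):|v-\theta(s)|\le d\}\le14\,\nu\tau d ,
\]
where the maximum is over non-decreasing $\theta:[0,\tau]\to[0,\eta]$.
\end{lem}

\emph{Proof.} Put $k=\lceil\eta/d\rceil$, so that $k\le2\eta/d\le2\nu\tau d$. Use cells of width $\tau/k$ and height $d$. The graph of $\theta$ lies in a monotone chain of $2k-1$ cells, and there are at most $4^k$ such chains. A chain thickened by one cell upward and downward contains the set in question and has area at most $6\tau d$. A Poisson variable $\xi$ has $\E e^{\xi}=e^{(e-1)\E\xi}$. By Jensen's inequality, the expected maximum is therefore at most $k\log4+6(e-1)\nu\tau d\le14\nu\tau d$. $\Box$

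\section{Uniform bounds over all algorithms}
\label{sec-uniform}

In this section $f\le\mu F^c$ and the algorithm is arbitrary. Each item thus leaves with intensity at most $\mu$.

A \emph{hole} is a maximal free interval in $[0,R(t))$. Holes and items together are called \emph{pieces}. For an item $i$, let $x_i$ be its size, and let its \emph{gap} $d_i$ be the total length of the holes adjacent to it. Then
\begin{equation}
\label{eq-gaps}
\sum_i d_i\le2W .
\end{equation}
When an item other than the rightmost one leaves, it merges with its adjacent holes into one hole of length $x_i+d_i$. Placing an item in a hole of length $g$ replaces the hole by at most three \emph{new pieces}, one of which is the item. Placing it beyond $R(t)$ creates one or two new pieces, and in that case we put $g=\infty$. The \emph{drop} of a new piece is $g$ minus its length.

Fix $\epsilon>0$. Let $Z(s,t)$ be the sum of $\min(\text{drop},\epsilon)$ over all new pieces of length at least $\epsilon$ created in $(s,t]$.

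\begin{lem}
\label{lem-conserv}
For every $T$,
\[
\E Z(0,T)\le4\epsilon n+2\mu\int_0^T(2\,\E W(t)+\epsilon)\,dt .
\]
\end{lem}

\emph{Proof.} Let $V(t)$ be the sum of $\min(\text{length},\epsilon)$ over all pieces. There are no more holes than items, so $\E V(T)\le2\epsilon n$.

Consider a placement that creates $k$ pieces of length at least $\epsilon$. If it is beyond $R(t)$, then $V$ grows by at least $k\epsilon$. Suppose it is in a hole. If $k=0$, then $V$ does not decrease. If $k=1$, then $V$ grows by at least $\min(\text{drop},\epsilon)$ for the one long piece. If $k\ge2$, then $V$ grows by at least $(k-1)\epsilon\ge k\epsilon/2$. In all cases the contribution to $Z$ is at most twice the increase of $V$.

The departure of item $i$ lowers $V$ by at most $d_i$, or by at most $d_i+\epsilon$ if the item is the rightmost one. By \eqref{eq-gaps}, the expected total decrease of $V$ in $[0,T]$ is at most $\mu\int_0^T(2\E W+\epsilon)\,dt$. The total increase exceeds the total decrease by at most $V(T)$. $\Box$

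From now on in this section,
\[
\tau=n^{-1/3},\qquad\epsilon=\mu\tau .
\]
For an interval $J$, let $N_J(t)$ be the number of holes with length in $J$. Let $Z_J$ be the part of $Z$ due to pieces with length in $J$. Put
\[
D_J(t)=14\sum_{i:\,x_i\in J}d_i+\sum_i\big|(x_i,x_i+d_i]\cap J\big| ,
\]
with the items and gaps taken at time $t$.

\begin{lem}
\label{lem-window}
Let $J=(x,x']$ with $0<x<x'\le\min(2x,1)$. Let $G\subset J$ be a Borel set with $|G|>0$, on which $H$ dominates $h_0$ times Lebesgue measure, where $h_0>0$. Then for all large $n$ and all $t$,
\begin{equation}
\label{eq-window}
\frac{c_1}{3}\,|G|\sqrt{\frac{xh_0}{\mu}}\ \psi(n)\ \le\
\E\Big[xN_J(t)+D_J(t)+\frac{Z_J(t,t+\tau)}{\mu\tau}\Big]+O(\sqrt n).
\end{equation}
The error term and the threshold for $n$ depend only on $J$, $|G|$, $h_0$ and $\mu$.
\end{lem}

\emph{Proof.} Call $(t,t+\tau]$ the \emph{window}, and put
\[
\nu=nh_0,\qquad\alpha=\mu x,\qquad\eta=\alpha\tau .
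\]
For large $n$ we have $\eta\le\epsilon\le x$. The \emph{height} of a piece of length $y$ is $\gamma(y)=|G\cap[0,y]|$. The function $\gamma$ is non-decreasing and $1$-Lipschitz, and a piece with height in $(0,|G|)$ has length in $J$. We draw arrivals and departures as points (time, height of the item).

Let $U$ be uniform on $[0,\eta)$ and independent of everything else. Divide the height axis into \emph{strips} $[U+j\eta,U+(j+1)\eta)$, $j\in\mathbb Z$. A strip is \emph{inner} if it lies in $(0,|G|)$. In each strip we will choose a non-decreasing curve $\theta_j$ over the window. Let $\Omega$ be the union, over the inner strips, of the corresponding staircases. Write $\Arr(\Omega)$ and $\Dep(\Omega)$ for the numbers of arrivals and departures in $\Omega$.

\smallskip
\emph{Step 1: a pathwise inequality.} Let $\Up$ be the number of departures in the window for which, at the departure time $s$,
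\begin{equation}
\label{eq-up}
\gamma(x_i)<\theta_j(s)\le\gamma(x_i+d_i)\quad\text{for some }j .
\end{equation}
Let $\Down$ be the number of new pieces created in the window that have a length $y\in J$ and a strip boundary in $(\gamma(y),\gamma(g)]$. We claim that, for any choice of the curves,
\begin{equation}
\label{eq-count}
\Arr(\Omega)-\Dep(\Omega)\le N_J(t)+\Up+\Down .
\end{equation}

Let $Y(s)$ count the holes whose height at time $s$ places them in $\Omega$. Initially $Y\le N_J(t)$, and the rise of the curves can only lower $Y$. A departure creates at most one hole. If this hole is in $\Omega$, then either the departure is in $\Omega$ or \eqref{eq-up} holds.

Now consider a placement. A new piece in $\Omega$ is counted in $\Down$, unless the hole that was used is in the same strip. In that case this hole was itself in $\Omega$. Its length was at most $x'\le2x$, so it yields only one such piece. Hence the placement raises $Y$, plus the running count of arrivals in $\Omega$, by no more than its contribution to $\Down$. As $Y(t+\tau)\ge0$, we get \eqref{eq-count}.

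\smallskip
\emph{Step 2: choice of the curves.} \emph{Tag} the items independently, with a probability depending on size, so that the tagged sizes have intensity $nh_0$ on $G$ and $0$ elsewhere. The tagged arrivals in the window form a Poisson process $\cA$ of intensity $\nu$ at heights $(0,|G|)$. Let $\cF$ be the history up to time $t$, tags included. The tagged departures depend on $\cF$, so we replace them by a nearby process that does not.

Cut $(0,|G|)$ into equal \emph{bins} of height $\omega$, where $\sqrt{\alpha/\nu}\le\omega\le2\sqrt{\alpha/\nu}$. Given $\cF$, the items present at $t$ leave independently. Item $i$, of age $a_i$, leaves at time $t+s$ with density
\[
p_i(s)=f(a_i+s)/F^c(a_i)\le\mu .
\]
For each tagged $i$, couple its departure in the window with a Poisson process of intensity $p_i$, whose points get the label $i$. The usual Bernoulli--Poisson coupling leaves at most $(\mu\tau)^2$ unmatched points on average.

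Let $\lambda_b(s)$ be the sum of $p_i(s)$ over the tagged items in bin $b$. Keep each labelled point of this bin at time $t+s$ with probability $\min(1,\nu\omega/\lambda_b(s))$. Add unlabelled points at rate $(\nu\omega-\lambda_b(s))^+$. Give every point an independent uniform height in the bin, and call the result $\Pi$. Extend $\cA$ and $\Pi$ to all real heights by independent Poisson points. The construction has three properties.

(P1) $\cA$ and $\Pi$ are independent Poisson processes of intensity $\nu$. The pair is independent of $\cF$ and the evolution of the untagged items, taken jointly.

(P2) Given $\cF$, $\cA$, $\Pi$ and $U$, a point of $\Pi$ can have label $i$ only if it lies in the bin of $i$, and then has it with probability at most $\mu/(\nu\omega)$.

(P3) On average, all but $O(\sqrt n)$ tagged departures in the window coincide in time with a point of $\Pi$ bearing their label.

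The first two are immediate. For the third, Campbell's formulas show that $\lambda_b(s)$ has mean $\nu\omega F^c(s)$ and variance at most $\mu\nu\omega$. Therefore
\[
\E|\lambda_b(s)-\nu\omega|\le\sqrt{\mu\nu\omega}+\mu\tau\nu\omega .
\]
Thinning thus removes $O(\tau n^{3/4}+n\tau^2)$ points on average. The coupling, and the items that both arrive and leave in the window, account for $O(n\tau^2)$ more. Both quantities are $O(\sqrt n)$.

In each strip choose $\theta_j$ so that its staircase maximizes the number of points of $\cA$ minus that of $\Pi$. Use one fixed measurable rule, applied in the coordinates of the strip. Then the joint law of $\Pi$ and the curves is invariant under vertical shifts, and they are independent of $\cF$.

Shift invariance has two consequences. First, at a fixed time, a height interval of length $\ell$ contains on average $\ell/\eta$ curves. Second, for every $d\ge\omega$ and every bin,
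\begin{equation}
\label{eq-near}
\E\,\#\{\text{points of $\Pi$ in the bin within vertical distance $d$ of a curve}\}\le\frac{14\nu\omega d}{\alpha}.
\end{equation}
For $d\le\eta$ this is Lemma~\ref{lem-band}, multiplied by the mean number $\omega/\eta$ of strips per bin. For $d>\eta$ the right side exceeds the mean number $\nu\tau\omega$ of all points in the bin.

\smallskip
\emph{Step 3: the left side of \eqref{eq-count}.} The untagged items form a stationary $M/GI/\infty$ system independent of $\Omega$. Their arrivals and departures have the same intensity, so they contribute $0$ on average.

Apart from the exceptions in (P3), a tagged departure in $\Omega$ corresponds to a point of $\Pi$ that is in $\Omega$, or within $\omega$ of a curve, or within $\omega$ of a strip boundary. The mean number of points of the second kind is $O(\nu\omega)=O(\sqrt n)$ by \eqref{eq-near}. The same bound holds for the third kind, since $U$ is independent of $\Pi$.

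There are at least $|G|/\eta-2$ inner strips. Each holds on average $m=\nu\tau\eta=\alpha h_0n^{1/3}$ points of either process, and $\sqrt m/\eta=\sqrt{\nu/\alpha}$. Lemma~\ref{lem-match}(b) and $3^{-3/4}>1/3$ give, for large $n$,
\begin{equation}
\label{eq-left}
\E[\Arr(\Omega)-\Dep(\Omega)]\ge\frac{c_1}{3}\,|G|\sqrt{\frac{h_0}{\alpha}}\ \psi(n)-O(\sqrt n).
\end{equation}

\smallskip
\emph{Step 4: the right side of \eqref{eq-count}.} The offset $U$ is independent of the storage process. So a new piece with length in $J$ is counted in $\Down$ with probability at most $\min(\text{drop}/\eta,1)$. Since $\eta\le\epsilon\le x$,
\begin{equation}
\label{eq-down}
\E\,\Down\le\E Z_J(t,t+\tau)/\eta .
\end{equation}

An arrival or a departure changes the gaps of at most two other items. Hence on average at most $5n\tau$ items arrive or have their gap changed during the window. They subsequently produce at most $5\mu n\tau^2=O(\sqrt n)$ departures in the window, on average. For every other departure, $d_i$ in \eqref{eq-up} is the gap at time $t$, which is $\cF$-measurable.

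Condition on $\cF$. The departure time of an untagged item $i$ is independent of the curves. Its mean contribution to $\Up$ is therefore at most
\[
\mu\tau\,\frac{\gamma(x_i+d_i)-\gamma(x_i)}{\eta}\le\frac\mu\alpha\,\big|(x_i,x_i+d_i]\cap J\big| .
\]
If a tagged item $i$ contributes to $\Up$ and is not an exception in (P3), then a point with label $i$ is within $d_i+\omega$ of a curve. By (P2) and \eqref{eq-near}, this has probability at most $14(\mu/\alpha)(d_i+\omega)$. Summing over the items, and using $\mu/\alpha=1/x$ and $n\omega=O(\sqrt n)$, we get
\begin{equation}
\label{eq-upbound}
\E\,\Up\le\E D_J(t)/x+O(\sqrt n).
\end{equation}
Substitute \eqref{eq-left}, \eqref{eq-down} and \eqref{eq-upbound} into \eqref{eq-count}, and multiply by $x$. This is \eqref{eq-window}. $\Box$

\section{A pool of slots}
\label{sec-pool}

In this section we assume only that $f$ is continuous a.e. The first lemma is deterministic. It says that if the mean population of an infinite-server system has always been nearly constant, then its departure rate cannot be small.

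\begin{lem}
\label{lem-steady}
There is $\epsilon_0\in(0,1)$, depending only on $F$, with the following property. If a measure $A$ on $(-\infty,0]$ satisfies
\[
\Big|\int_{s\le t}F^c(t-s)A(ds)-1\Big|\le\epsilon_0\quad\text{for all }t\le0,
\]
then $\int[F(\Delta-s)-F(-s)]\,A(ds)\ge\Delta/2$ for all $0<\Delta\le\epsilon_0$.
\end{lem}

\emph{Proof.} As $\delta\downarrow0$, the infimum of $f$ over $[a-\delta,a+\delta]$ increases to $f(a)$ for a.e.\ $a$. Truncating and smoothing such an infimum, we find a smooth probability density $\phi$, with compact support in $(0,\infty)$, such that
\begin{equation}
\label{eq-phi}
F(a+\Delta)-F(a)\ge\tfrac34\Delta\,\phi(a)\quad\text{for all $a\ge0$ and all small enough $\Delta$.}
\end{equation}

Suppose the lemma fails for measures $A_k$, with $\epsilon_0=1/k$. Choose $s_0>0$ with $F^c(s_0)\ge1/2$. Each $A_k$ gives mass at most $4$ to any interval of length $s_0$. Hence the functions $g_k(t)=\int\phi(t-s)A_k(ds)$, $t\le0$, are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge pointwise to a bounded Lipschitz function $g$. By Fubini's theorem and dominated convergence,
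\[
\int_0^\infty F^c(a)g(t-a)\,da=1,\qquad t\le0 .
\]
Differentiation gives $g(t)=\int g(t-a)F(da)$. Therefore $g(t)=\E g(t-\xi_j)$ for every $j$, where $\xi_j$ is a sum of $j$ independent lifetimes. Since $F$ has a density, the total variation distance between $\xi_j$ and any fixed shift of it tends to $0$ as $j\to\infty$ \cite[Chapter 3]{Thorisson}. So $g$ is constant, and equal to $1$. Thus $g_k(0)\to1$ along the subsequence, and \eqref{eq-phi} contradicts the choice of $A_k$. $\Box$

\medskip
A \emph{pool} with rate $r$ and integer \emph{shortage} $K$ is the following system. Items arrive as a Poisson process of rate $r$, with lifetime distribution $F$ and independent \emph{ranks} uniform on $(0,1]$. For each integer $k$ with $K<k\le r$ there is one \emph{regular slot}, of rank $k/r$. There is also an unlimited supply of \emph{top slots}, of rank $\infty$. An item takes the lowest idle slot whose rank is at least its own.

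At time $0$ the pool receives a stationary population. This is a Poisson number of items with mean $r$, with uniform ranks and independent remaining lifetimes of tail $\Phi^c$. They are placed by the same rule, in order of rank.

\begin{lem}
\label{lem-pool}
There are an absolute constant $C_2$ and a number $M_0=M_0(F)$ such that the following holds. Fix $M\ge M_0$ and $p\ge1$, and let $K=\lceil M\psi(r)\rceil$. Then, w.o.p., fewer than $K+C_2\psi(r)/M$ top slots are occupied at all times in $[0,r^p]$.
\end{lem}

\emph{Proof.} Put $C_2=501C_1^2$, $M_0^2=1000C_1^2/\epsilon_0$, and
\[
\bar I=\frac{500C_1^2\psi(r)}{M}\le\frac{\epsilon_0K}{2},\qquad
B=\Big\lceil\frac{2r}{\epsilon_0K}\Big\rceil,\qquad
\Delta=\frac{\log^{4/3}r}{K}.
\]
Let $X_v(t)$ be the number of items of rank at most $v$. Let $I_v(t)$ be the number of idle regular slots of rank at most $v$, and let $I=I_1$.

Divide $(0,1]$ into $B$ equal \emph{bands} $(u_{b-1},u_b]$. An item \emph{spans} band $b$ if its rank is at most $u_{b-1}$ and its slot has rank above $u_b$. Let $S_b(t)$ count these items. Let $A_b$ be the measure equal to $S_b(0)$ times Lebesgue measure on $(-\infty,0]$, plus a unit mass at the arrival time of each later item that spans $b$. Put
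\[
m_b(t)=\int_{s\le t}F^c(t-s)A_b(ds),\qquad
e_b(t)=\int_{s\le t}[F(t+\Delta-s)-F(t-s)]A_b(ds).
\]
Note that $m_b(t)=S_b(0)$ for $t\le0$.

\smallskip
\emph{Step 1: typical behavior.} We show that, w.o.p., the following hold throughout $[0,r^p]$.

(E1) $|X_v(t)-rv|=O(\sqrt r\log^{2/3}r)$ for all $v\in[0,1]$ and all $t$.

(E2) $|S_b(t)-m_b(t)|=O(\sqrt r\log^{2/3}r)$ for all $b$ and $t$.

(E3) If $t$ is a multiple of $\Delta$ and $e_b(t)\ge K\Delta/2$, then at least $K\Delta/4$ items spanning $b$ leave in $(t,t+\Delta]$.

(E4) Let $\theta$ be non-decreasing on a time interval of length $T$, and let $\Omega$ be the part of the (time, rank) plane below its graph. Then
\[
\Dep(\Omega)-\Arr(\Omega)\le4C_1\psi\big(4r\max(T,1/\log r)\big).
\]

The errors in (E1) and (E2) are $o(\psi(r))$. W.o.p.\ no time interval of length $1/r$ contains more than $\log^2r$ arrivals and departures. Also, $m_b$ is non-increasing between arrivals. So it is enough to check (E1) and (E2) for $t$ and $v$ in a grid of mesh $1/r$. Then (E1) follows from Poisson tail bounds.

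For (E2) and (E3), condition on the arrival times and on the number and ranks of all items. Reveal the lifetimes one by one, starting with the initial items and continuing in order of arrival. The slot of an item is determined before its own lifetime is revealed. Hence $S_b(t)-m_b(t)$ is a sum of martingale differences bounded by $1$. Their conditional variances add up to at most the conditional mean of $X_1(t)$, which is at most $2r$ w.o.p. Freedman's inequality \cite{Freedman} bounds the probability of a deviation $z$ by $2\exp(-z^2/(4r+2z))$, and (E2) follows.

In the same filtration, let $L$ count the items spanning $b$ that arrived by time $t$ and leave in $(t,t+\Delta]$. It is a sum of indicators whose conditional probabilities add up to $e_b(t)$. Therefore $\E\exp(-L+(1-e^{-1})e_b(t))\le1$. So (E3) fails at a given $(b,t)$ with probability at most $\exp(-K\Delta/16)$, and a union bound applies.

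For (E4), apply Lemma~\ref{lem-match}(a) separately to the arrivals and to the departures, both of which are Poisson. Do so in all the rectangles $[i2^j,(i+2)2^j]\times[0,1]$ with integers $i,j$ such that $0\le i2^j\le r^p$ and $1/\log r\le2^j\le2r^p$. There are polynomially many of them. Any $\Omega$ as in (E4) is a difference of two nested staircases in one such rectangle, of width at most $4\max(T,1/\log r)$.

The rest of the proof is deterministic, on the event that (E1)--(E4) hold and for large $r$.

\smallskip
\emph{Step 2: the spanning items drain steadily.} If a regular slot of rank $v$ were idle at time $0$, all items of rank at most $v$ would be in lower slots. That would give $X_v(0)\le rv-K$, contrary to (E1). So $I(0)=0$.

Suppose that $I$ exceeds $\bar I$ in $[0,r^p]$, and let $\sigma$ be the first time it does. Consider a band $b$ that contains a regular slot. The number of items of rank at most $u_b$ in slots above $u_b$ is
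\[
X_{u_b}-(\lfloor ru_b\rfloor-K-I_{u_b})=K+I_{u_b}+o(K).
\]
All of them span $b$, except those whose rank is in the band. By (E1), these number at most $\epsilon_0K/2+o(K)$. Up to time $\sigma$ we have $I\le\epsilon_0K/2+1$. With (E2), this gives $|m_b(t)-K|\le\epsilon_0K$ for all $t\le\sigma$.

Apply Lemma~\ref{lem-steady} to $A_b/K$, restricted to $(-\infty,t]$ and shifted by $t$. It shows that $e_b(t)\ge K\Delta/2$ for all $t\le\sigma$. By (E3), any subinterval of $[0,\sigma]$ of length $\ell$ contains at least
\begin{equation}
\label{eq-drain}
K(\ell-2\Delta)/4
\end{equation}
departures of items spanning $b$.

\smallskip
\emph{Step 3: a moving infinite-server subsystem.} Let $v_1$ be the rank of the highest idle regular slot at time $t_0=\sigma$, and let $t_1\le t_0$ be the time it last became idle. Given $v_j$ and $t_j$, let $v_{j+1}$ be the rank of the highest slot below $v_j$ that is idle just before $t_j$. Let $t_{j+1}<t_j$ be the time it last became idle. Stop at the first $j=k$ for which there is no such slot. Since $I(0)=0$, we have $t_k>0$.

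Put $\theta=v_j$ on $[t_j,t_{j-1})$ and $\theta(\sigma)=v_1$. This is a non-decreasing function on an interval of length $T=\sigma-t_k$. Let $\Omega$ be the region below its graph.

At every time $s$ in this interval, the slot of rank $\theta(s)$ is idle. Hence every arrival in $\Omega$ takes a slot below $\theta(s)$, and no other arrival does. A departure frees a slot of rank at most $\theta(s)$ exactly when it is in $\Omega$ and does not come from a slot above $\theta(s)$. By the choice of $v_{j+1}$, no idle slot is added to $I_{\theta(s)}(s)$ by a jump of $\theta$ itself. So
\[
I(\sigma)=\Dep(\Omega)-\Arr(\Omega)-\#\{\text{departures in $\Omega$ from slots above $\theta$}\}.
\]

The curve stays in each band for an interval of time. During that interval, every departure of an item spanning the band is counted in the last term. By \eqref{eq-drain}, that term is at least $KT/4-BK\Delta/2$. Here $BK\Delta=O(\sqrt r\log^{7/12}r)=o(\psi(r))$.

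If $T\le r$, the bound in (E4) is at most $(20C_1\sqrt T+o(1))\psi(r)$. Hence
\[
I(\sigma)\le\Big(20C_1\sqrt T-\frac{MT}{4}+o(1)\Big)\psi(r)\le\Big(\frac{400C_1^2}{M}+o(1)\Big)\psi(r)<\bar I .
\]
If $r<T\le r^p$, the bound in (E4) is $O(\sqrt T\psi(r))=o(KT)$, and we get $I(\sigma)<0$. Both cases contradict the choice of $\sigma$.

Thus $I\le\bar I$ throughout $[0,r^p]$. The number of occupied top slots is
\[
X_1-(\lfloor r\rfloor-K-I)\le K+\bar I+o(\psi(r)),
\]
which proves the lemma. $\Box$

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

For an integer $N$, divide $(0,1]$ into $N$ equal intervals $J=(x_J,x'_J]$. Let $h_N$ be the function equal to $NH(J)$ on $J$. By Lebesgue's differentiation theorem, $h_N\to h$ a.e.\ as $N\to\infty$.

\medskip
\emph{Proof of (i).} We may assume $\kappa(H)>0$. Put $h_J=NH(J)/2$ and $G_J=\{y\in J:h(y)\ge h_J\}$. Almost every $y$ with $h(y)>0$ belongs to the set $G_J$ of its interval once $N$ is large. By Fatou's lemma, we can fix $N$ such that
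\[
\sum_J|G_J|\sqrt{x_Jh_J}\ge\kappa(H)/2 .
\]
Every $J$ with a non-zero term has $x'_J\le2x_J$, so Lemma~\ref{lem-window} applies to it.

Take any algorithm and sum \eqref{eq-window} over these $J$. We have $\sum_Jx_JN_J\le W$ and $\sum_JZ_J\le Z$. By \eqref{eq-gaps}, we also have $\sum_JD_J\le30W$. Therefore, for all $t$,
\[
\frac{c_1\kappa(H)}{6\sqrt\mu}\,\psi(n)\le31\,\E W(t)+\frac{\E Z(t,t+\tau)}{\mu\tau}+O(\sqrt n).
\]
Integrate over $t\in[0,T-\tau]$, and note that $\int_0^{T-\tau}Z(t,t+\tau)\,dt\le\tau Z(0,T)$. Apply Lemma~\ref{lem-conserv}, divide by $T$, and let $T\to\infty$. We obtain
\[
\frac{c_1\kappa(H)}{6\sqrt\mu}\,\psi(n)\le35\liminf_{T\to\infty}\frac1T\int_0^T\E W(t)\,dt+O(\sqrt n).
\]
The error term does not depend on the algorithm. This proves (i), with $c=c_1/210$. $\Box$

\medskip
\emph{Proof of (ii).} Fix $N$. We build one pool for each $J$ with $H(J)>0$. Its rate is $r=nH(J)$, and its shortage is $K=\lceil M\psi(r)\rceil$ with
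\[
M=\max\Big(M_0,\sqrt{C_2x'_JN}\Big).
\]
Let $q$ be the quantile function of $H$ conditioned on $J$. An item with size in $J$ is given a uniform rank $u$ such that its size is $q(u)$; at atoms this uses randomization. A regular slot of rank $v$ is an interval of length $q(v)$, so each item fits the slot it takes. We provide $K+\lceil C_2\psi(r)/M\rceil$ top slots, each of length $x'_J$.

The sum of $q(k/r)$ over $1\le k\le r$ is at most $r\int_0^1q+1$, and omitting the first $K$ terms saves at least $Kx_J$. So the length of the pool exceeds the mean total size of its items by at most
\[
\frac KN+\frac{C_2x'_J\psi(r)}{M}+O(1)\le\Big(\frac{M_0}{N}+2\sqrt{\frac{C_2x'_J}{N}}\Big)\sqrt{H(J)}\ \psi(n)+O(1).
\]
Lay the pools side by side, starting at $0$. Since $\sum_J\sqrt{H(J)}\le\sqrt N$, their total length exceeds the mean total size of all items by at most
\begin{equation}
\label{eq-layout}
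\Big(\frac{M_0}{\sqrt N}+2\sqrt{C_2}\sum_J\int_J\sqrt{x'_J\,h_N(y)}\,dy\Big)\psi(n)+O(1).
\end{equation}
The remaining memory is an \emph{annex} of unit cells. An item sent there takes the first free cell.

It remains to deal with rare failures of the pools. The moment condition gives $\Phi^c(t)=O(t^{-\delta})$ for some $\delta>0$. Put $T_0=n^{5/\delta}$. The algorithm alternates \emph{pauses} of length $T_0$ with \emph{active phases} of length $n^4T_0$, beginning with a pause. The items present at time $0$, and those arriving during pauses, go to the annex. Thus the pools only drain during a pause.

If all pools are empty when an active phase begins, the algorithm fills each with a simulated stationary population of dummy items. It then runs the pools as in Section~\ref{sec-pool}, and discards the remaining dummies when the phase ends. The phase \emph{fails} at its start if some pool is not empty then, and otherwise as soon as some pool runs out of top slots. After a failure, arrivals go to the annex until the phase ends.

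A pool can be non-empty after a pause only if some item has age at least $T_0$. This has probability at most $n\Phi^c(T_0)=O(n^{-4})$. By Lemma~\ref{lem-pool}, the second kind of failure also has probability $O(n^{-4})$. Let $\mathcal E(s)$ be the event that arrivals at time $s$ are sent to the annex. Counting the pauses too, the long-run average of $\pr\{\mathcal E(s)\}$ is $O(n^{-4})$.

The length of annex in use is at most the sum of the cell numbers of its items. An item that finds $X(s)$ others on arrival gets a cell number at most $X(s)+1$, and then stays for an independent time of mean $1$. The items present at time $0$ do not affect long-run averages. So the average length of annex in use is at most the long-run average of
\[
n\,\E\big[X(s)+1;\ \mathcal E(s)\big].
\]
By the Cauchy--Schwarz inequality this is $n\cdot O(n)\cdot O(n^{-2})=O(1)$.

Hence $w^*(n)$ is bounded by \eqref{eq-layout}. Divide by $\psi(n)$, let $n\to\infty$, and then let $N\to\infty$. The integrands in \eqref{eq-layout} converge a.e.\ to $\sqrt{yh(y)}$ and are bounded in $L^2$, so their total integral tends to $\kappa(H)$. This proves (ii), with $C=2\sqrt{C_2}$. $\Box$

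\section{Generalizations}
\label{sec-general}

\subsection{Algorithms that move items}

Suppose the algorithm may also relocate stored items, one at a time. Fix $0<\delta\le1/4$, and assume that the long-run expected number of moves per unit time is at most $n^{1-\delta}$. Then Theorem~\ref{th-main}(i) remains true with $c$ replaced by $c\,\delta^{3/4}$. So the order of the wasted space cannot be reduced by moving a polynomially small fraction of the items.

To see this, take $\tau=n^{\delta-1/2}$ in Section~\ref{sec-uniform}. The errors $n\tau^2$ and $\tau n^{3/4}$ are still $O(\sqrt n)$. Now $m=\alpha h_0n^{2\delta}$, so the factor $1/3$ in \eqref{eq-left} can be replaced by $\delta^{3/4}$.

A move is a removal followed by a placement, and it enters the proof in three places. It creates at most three holes, so it adds at most $3$ to the right side of \eqref{eq-count}. It changes at most five gaps, which is accounted for as in Step 4 of Lemma~\ref{lem-window}. It lowers $V$ by at most $2\epsilon$, so it adds at most $4\epsilon=4\mu\tau$ to the bound of Lemma~\ref{lem-conserv}. Each move therefore adds $O(1)$ to the final inequality. A window contains on average at most $n^{1-\delta}\tau=\sqrt n$ moves, and these are absorbed in the error term.

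\subsection{Unbounded sizes}

Theorem~\ref{th-main}(i) holds for any $H$ on $(0,\infty)$ with finite mean, with the integral defining $\kappa(H)$ taken over $(0,\infty)$. If this integral diverges, then $w^*(n)/\psi(n)\to\infty$.

Indeed, the bound on sizes was used in Section~\ref{sec-uniform} only to ensure $\eta\le\epsilon$. For intervals $J\subset(0,b]$, this is achieved by taking $\epsilon=b\mu\tau$. The proof then gives the lower bound with $\int_0^b\sqrt{xh(x)}\,dx$ in place of $\kappa(H)$, and $b$ is arbitrary.

\end{document}
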